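\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[2]{\medskip\noindent Step #1: \emph{#2}}

\title{\Large\textbf{An elementary proof of the integral Hodge conjecture\\ modulo torsion for real abelian threefolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

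\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of de Gaay Fortman's theorem that real abelian threefolds satisfy the real integral Hodge conjecture modulo torsion. The curves that are needed are constructed directly, by twisting and stretching six tubes in a surface of genus three. No Fourier transform, moduli space or Torelli theorem is used. We also recover the real integral Hodge conjecture for abelian threefolds with connected real locus, and for products of an abelian surface and an elliptic curve with connected real locus.
\end{abstract}

\section{Introduction}

On a complex abelian threefold, every integral Hodge class is the class of an algebraic cycle, by a theorem of Grabowski \cite{Gra04}. If the threefold is defined over $\RR$, one would like to know which of these classes come from cycles defined over $\RR$.

Let $X$ be a smooth projective variety over $\RR$. The group $G=\mathrm{Gal}(\CC/\RR)$ acts on $X(\CC)$ through an anti-holomorphic involution $\sigma$, and on $\ZZ(k)=\ZZ$ through the sign $(-1)^k$. The cycle class map factors as
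\begin{equation}\label{eq:cl}
\CH^k(X)\longrightarrow \Hdg^{2k}_G(X(\CC),\ZZ(k))_0\longrightarrow \Hdg^{2k}(X(\CC),\ZZ(k))^G .
\end{equation}
The last group consists of the $G$-invariant integral Hodge classes. The middle one is the subgroup of equivariant cohomology introduced by Benoist and Wittenberg \cite{BW20}; it will only play a role in Section~\ref{sec:torsion}. The \emph{real integral Hodge conjecture} for $X$ asks that the first map in \eqref{eq:cl} be onto for all $k$. For an abelian variety, the \emph{real integral Hodge conjecture modulo torsion} asks that the composition be onto for all $k$. Classes in the image of $\CH^k(X)$ are called \emph{algebraic}.

The purpose of this paper is to give an elementary proof of the main theorem of \cite{dGF22}.

\begin{theorem}[{de Gaay Fortman \cite[Theorem 1.3]{dGF22}}]\label{main}
Let $A$ be an abelian threefold over $\RR$. The map $\CH^k(A)\to \Hdg^{2k}(A(\CC),\ZZ(k))^G$ is surjective for every $k$.
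\end{theorem}

\noindent
We deduce from it the two cases of the full conjecture obtained in \cite[Corollary 1.4 and Theorem 1.10]{dGF22}.

\begin{corollary}\label{cor}
The real integral Hodge conjecture holds for an abelian threefold $A$ over $\RR$ in each of the following cases:
\begin{enumerate}
\item $A(\RR)$ is connected;
\item $A=B\times E$, where $B$ is a real abelian surface and $E$ is a real elliptic curve such that $E(\RR)$ is connected.
\end{enumerate}
\end{corollary}

\noindent
The essential case of Theorem~\ref{main} is that of one-cycles. In \cite{dGF22}, the Fourier transform and a theorem on real isogeny classes reduce it to the minimal class of a principally polarized threefold. Hecke orbits are then shown to be dense in the components of the real moduli space, by means of Silhol's classification and strong approximation. Finally, the openness of the real Torelli map and the classification of real curves of genus three provide a suitable Jacobian in each orbit. Our proof replaces all this by two steps:
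\begin{enumerate}
\item Construct real curves of genus three, with real points, whose period matrix $\frac12M+iY$ is prescribed. Here $M$ is any symmetric integral matrix, and $Y$ is any sufficiently deep point of a fixed open cone (Theorem~\ref{periods}). Twisting six tubes produces $M$. Stretching them produces $Y$ up to a bounded error, which Brouwer's fixed point theorem removes.
\item Write a given Hodge class as a matrix, and map such curves to $A$ by an explicit formula. This represents coprime multiples of the class.
\end{enumerate}
Both steps work for all topological types and all polarizations at once. Apart from Brouwer's theorem, they use only the classical facts recalled in Section~\ref{sec:general}. Divisors are handled by the Appell--Humbert theorem.

Several ideas come from earlier work. The use of curves of genus three and isogenies is due to Grabowski \cite{Gra04}. The use of isogenies of odd degree to reach a real Jacobian is due to de Gaay Fortman \cite{dGF22}, who credits Tholozan for the proof of the density theorem; the choice of the matrix $S$ in Section~\ref{sec:proof} is our substitute for that theorem. The shape $\frac12M+iY$ of real period matrices goes back to Comessatti, see \cite{GH81,Sil89}, and our cone is that of Selling's reduction theory, see \cite{CS92}. The behaviour of periods along long tubes is well known \cite{Fay73,Lan15}, as is their description by the Dirichlet norm \cite{Acc60,BS12}. Real curves modelled on graphs with twisted edges are familiar from Viro's patchworking, see \cite{LT21}. We prove the statements we need, so none of these works is an input to the argument.

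\section{Period matrices of real curves of genus three}

\subsection{Generalities}\label{sec:general}

Let $a_1,a_2,a_3,b_1,b_2,b_3$ be a symplectic basis of the first homology group of a compact Riemann surface $C$ of genus three, with $a_j\cdot b_j=1$. Closed one-forms $\xi,\eta$ satisfy Riemann's bilinear formula
\begin{equation}\label{eq:bilinear}
\int_C\xi\wedge\eta=\sum_j\Big(\int_{a_j}\xi\int_{b_j}\eta-\int_{b_j}\xi\int_{a_j}\eta\Big).
\end{equation}
There are unique holomorphic one-forms $\omega_j$ with $\int_{a_k}\omega_j=\delta_{jk}$, and the \emph{period matrix} $Z=(\int_{b_k}\omega_j)_{j,k}$ is symmetric \cite[Chapter 2, \S2]{GH78}.

By GAGA and Galois descent, an anti-holomorphic involution of $C$ defines a curve over $\RR$. Likewise, equivariant holomorphic maps between projective real varieties are defined over $\RR$, and so are holomorphic line bundles with an anti-holomorphic, fibrewise anti-linear involution lifting $\sigma$.

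\begin{definition}
A complex $3\times3$ matrix is \emph{realizable} if it is the period matrix of some $(C,a_j,b_j)$ as above, where $C$ carries an anti-holomorphic involution $\sigma$ that has a fixed point and satisfies $\sigma_*a_j=-a_j$ for all $j$.
\end{definition}

\noindent
In this situation, $-\overline{\sigma^*\omega_j}$ is holomorphic and has the same $a$-periods as $\omega_j$. Hence
\begin{equation}\label{eq:conj}
\sigma^*\omega_j=-\overline{\omega_j}.
\end{equation}

\subsection{Twisting and stretching}

Let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$, and put
\[
V=\{e_1,\ e_2,\ e_3,\ e_1-e_2,\ e_1-e_3,\ e_2-e_3\},\qquad Q_v=vv^t\quad(v\in V).
\]
The six matrices $Q_v$ form a $\ZZ$-basis of the group $\Sym_3(\ZZ)$ of symmetric integral matrices. Thus
\[
\mathcal K=\Big\{\sum_v y_vQ_v \ \Big|\ y_v>0\text{ for all }v\in V\Big\}
\]
is an \emph{open} cone in $\Sym_3(\RR)$. Its elements are positive definite.

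\begin{theorem}\label{periods}
For each $M\in\Sym_3(\ZZ)$, there is a constant $c>0$ such that $\frac12M+i\sum_v y_vQ_v$ is realizable whenever $y_v\geq c$ for all $v\in V$.
\end{theorem}

\begin{proof}
Write $M=\sum_v n_vQ_v$ with $n_v\in\ZZ$. Fix a smooth non-decreasing function $\rho\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$.

\step{1}{Construction of a surface with an involution.}
In a plane in $\RR^3$, draw a triangle and join its vertices to an interior point. This graph has six edges and three bounded faces. Let $\Sigma$ be the boundary of a thin neighbourhood of the graph, symmetric under the reflection $\sigma_0$ in the plane. It is an oriented surface of genus three, containing six disjoint closed tubes, one around each edge.

Let $b_j$ be the circle in which $\Sigma$ meets the $j$-th bounded face, oriented counterclockwise. Let $a_j$ be the meridian of the tube around the outer edge of that face, oriented so that $a_j\cdot b_j=1$. These circles form a symplectic basis. The meridian around the edge between faces $j$ and $k$ misses $a_1,a_2,a_3$, and crosses $b_j$ and $b_k$ once each, with opposite signs. So its class is $\pm(a_j-a_k)$. We can therefore index the tubes by $V$, and give tube $v$ oriented coordinates $(\theta,s)\in\RR/\ZZ\times[0,1]$ such that $\sigma_0(\theta,s)=(-\theta,s)$ and such that the circles $s=\text{constant}$ have class $\sum_j v_ja_j$.

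Define $\sigma\colon\Sigma\to\Sigma$ to be $\sigma_0$ outside the tubes, and
\[
\sigma(\theta,s)=(-\theta-n_v\rho(s),\,s)\qquad\text{on tube }v.
\]
This is a smooth orientation-reversing involution with fixed points. The circle $b_k$ is fixed by $\sigma_0$ and runs through tube $v$ with algebraic multiplicity $v_k$. Hence
\begin{equation}\label{eq:action}
\sigma_*a_k=-a_k,\qquad \sigma_*b_k=b_k-\sum_v n_vv_k\sum_jv_ja_j=b_k-\sum_jM_{jk}a_j .
\end{equation}

\step{2}{Construction of realizable matrices $\frac12M+iY(\ell)$, for $\ell\in\RR_{\geq0}^V$.}
On tube $v$, put $\varphi=\theta+\frac12n_v\rho(s)$, so that $\sigma$ becomes $(\varphi,s)\mapsto(-\varphi,s)$. Extend the metric $d\varphi^2+ds^2$ from the tubes to $\Sigma$, and make it $\sigma$-invariant by averaging. Given $\ell=(\ell_v)$, replace it on tube $v$ by
\[
d\varphi^2+\big(1+\ell_v\rho'(s)\big)^2ds^2 .
\]
Tube $v$ is now a flat cylinder of circumference $1$ and length $1+\ell_v$. The new metric is smooth and $\sigma$-invariant, so it makes $\Sigma$ into a Riemann surface on which $\sigma$ is anti-holomorphic. Its period matrix $Z$ is realizable. Integrating \eqref{eq:conj} over $b_k$ and using \eqref{eq:action} gives $Z-M=-\overline Z$. Thus $Z=\frac12M+iY(\ell)$ with $Y(\ell)\in\Sym_3(\RR)$.

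\step{3}{Let $\|\eta\|_\ell^2=\int_\Sigma\eta\wedge*\eta$ for the metric attached to $\ell$. For $x\in\RR^3$, one has}
\begin{equation}\label{eq:min}
x^tY(\ell)x=\min\Big\{\|\eta\|_\ell^2\ \Big|\ \eta\text{ a closed real one-form},\ \int_{a_j}\eta=x_j\text{ for all }j\Big\}.
\end{equation}
Indeed, write $\sum_jx_j\omega_j=\eta_0+i*\eta_0$ with $\eta_0$ real. The form $\eta_0$ has $a$-periods $x$. The form $*\eta_0$ has $a$-periods $0$ and $b$-periods $Y(\ell)x$. By \eqref{eq:bilinear}, we have $\|\eta_0\|_\ell^2=x^tY(\ell)x$, and $\eta_0$ is orthogonal to each closed form with vanishing $a$-periods. So $\eta_0$ attains the minimum.

\step{4}{The function $Y(\ell)-\sum_v\ell_vQ_v$ is continuous and bounded on $\RR_{\geq0}^V$.}
As $\ell'\to\ell$, the ratio $\|\eta\|_{\ell'}/\|\eta\|_\ell$ tends to $1$ uniformly in $\eta\neq0$. Continuity thus follows from \eqref{eq:min}.

A form $\eta$ as in \eqref{eq:min} has integral $v^tx$ over each meridian of tube $v$. By Cauchy--Schwarz, this tube contributes at least $(1+\ell_v)(v^tx)^2$ to $\|\eta\|_\ell^2$, with equality if $\eta=(v^tx)\,d\varphi$ on it. Now fix closed real forms $\eta_1,\eta_2,\eta_3$ with $\int_{a_k}\eta_j=\delta_{jk}$. On tube $v$, the form $\eta_j-v_j\,d\varphi$ is exact. After subtracting an exact form on $\Sigma$, we may assume that it vanishes for each $v$. The contribution $q(x)$ of the complement of the tubes to $\|\sum_jx_j\eta_j\|^2_\ell$ is a quadratic form in $x$ that does not depend on $\ell$. By \eqref{eq:min},
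\[
0\ \leq\ x^tY(\ell)x-\sum_v(1+\ell_v)\,x^tQ_vx\ \leq\ q(x)\qquad\text{for all $x$ and $\ell$},
\]
which proves boundedness.

\step{5}{Conclusion.}
By Step 4, we can write $Y(\ell)=\sum_v(\ell_v+r_v(\ell))Q_v$, where the $r_v$ are continuous and $|r_v|\leq c$ for some $c>0$. Suppose that $y_v\geq c$ for all $v$. Then $\ell\mapsto y-r(\ell)$ maps the cube $\prod_v[y_v-c,y_v+c]\subset\RR_{\geq0}^V$ to itself. By Brouwer's theorem it has a fixed point $\ell$, and there $Y(\ell)=\sum_vy_vQ_v$.
\end{proof}

\section{Integral Hodge classes modulo torsion}

Let $A$ be an abelian threefold over $\RR$. The involution $\sigma$ lifts to an anti-linear involution of the universal cover of $A(\CC)$ that preserves the lattice $\Lambda=\HH_1(A(\CC),\ZZ)$. Its $(-1)$-eigenspace is a real form of the universal cover, and meets $\Lambda$ in a lattice of rank three. A basis of this lattice gives coordinates in which
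\begin{equation}\label{eq:coord}
A(\CC)=\CC^3/\Lambda,\qquad \sigma(z)=-\overline z,\qquad \Lambda\cap\RR^3=\ZZ^3 .
\end{equation}

\subsection{Divisors}

\begin{lemma}\label{divisors}
Every class in $\Hdg^2(A(\CC),\ZZ(1))^G$ is algebraic.
\end{lemma}

\begin{proof}
We use the Appell--Humbert theorem \cite[\S2]{Mum70}. The class corresponds to a hermitian form $H$ with $\operatorname{Im}H$ integral on $\Lambda$, and its invariance means that $H(\sigma z,\sigma w)=\overline{H(z,w)}$. The line bundles in this class are given by the factors of automorphy
\[
a(\lambda,z)=\chi(\lambda)\exp\big(\pi H(z,\lambda)+\tfrac\pi2H(\lambda,\lambda)\big),
\]
where $\chi\colon\Lambda\to\mathrm U(1)$ satisfies $\chi(\lambda+\mu)=(-1)^{\operatorname{Im}H(\lambda,\mu)}\chi(\lambda)\chi(\mu)$. Pick one such $\chi$. Then $\lambda\mapsto\chi(\lambda)\chi(\sigma\lambda)$ is a character of $\Lambda$, trivial on $\ker(1+\sigma)$. As $\mathrm U(1)$ is divisible, it has the form $\lambda\mapsto\psi(\lambda+\sigma\lambda)$ for a character $\psi$ of $\Lambda$. Replacing $\chi$ by $\chi/\psi$, we get $\chi(\sigma\lambda)=\overline{\chi(\lambda)}$, hence $a(\sigma\lambda,\sigma z)=\overline{a(\lambda,z)}$. So the involution $(z,t)\mapsto(\sigma z,\overline t)$ of $\CC^3\times\CC$ descends to a real structure on the line bundle.
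\end{proof}

\subsection{Classes of one-cycles as matrices}

Poincar\'e duality identifies $\HH^4(A(\CC),\ZZ(2))$ with $\HH_2(A(\CC),\ZZ)=\bigwedge^2\Lambda\subset\bigwedge^2_\RR\CC^3$. The Hodge classes are those fixed by the automorphism induced by $z\mapsto iz$. Since $\sigma$ reverses the orientation of $A(\CC)$, the $G$-invariant classes are those on which $\sigma_*$ acts as $-1$. For a real $3\times3$ matrix $Y$, define
\[
\alpha(Y)=\sum_je_j\wedge iYe_j\ \in\ \textstyle\bigwedge^2_\RR\CC^3 .
\]
Note that for $X$ real, $\sum_je_j\wedge Xe_j$ vanishes if and only if $X$ is symmetric.

\begin{lemma}\label{normalform}
\leavevmode
\begin{enumerate}
\item Each class in $\Hdg^4(A(\CC),\ZZ(2))^G$ equals $\alpha(Y)$ for some $Y\in\Sym_3(\RR)$, and there is $M\in\Sym_3(\ZZ)$ such that the columns of $\frac12M+iY$ lie in $\Lambda$.
\item There is a positive definite $Y_0\in\Sym_3(\RR)$ such that $\alpha(Y_0)$ is algebraic.
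\end{enumerate}
\end{lemma}

\begin{proof}
1. The $(-1)$-eigenspace of $\sigma_*$ on $\bigwedge^2_\RR(\RR^3\oplus i\RR^3)$ is $\RR^3\otimes i\RR^3$, so the class equals $\alpha(Y)$ for a unique real matrix $Y$. The map $z\mapsto iz$ sends $\alpha(Y)$ to $\alpha(Y^t)$, so $Y$ is symmetric.

By \eqref{eq:coord}, we can extend $e_1,e_2,e_3$ to a basis $e_1,e_2,e_3,f_1,f_2,f_3$ of $\Lambda$. Since $\alpha(Y)$ maps to zero in $\bigwedge^2_\RR(\CC^3/\RR^3)$, its expansion has no term $f_j\wedge f_k$. Therefore $\alpha(Y)=\sum_je_j\wedge z_j$ with $z_j\in\Lambda$. Let $Z$ be the matrix with columns $z_j$. Comparing components shows that $\operatorname{Im}Z=Y$ and that $\operatorname{Re}Z$ is symmetric. The columns $z_j-\sigma z_j$ of $M=2\operatorname{Re}Z$ lie in $\Lambda\cap\RR^3=\ZZ^3$.

2. Let $\kappa$ be a K\"ahler form representing an ample line bundle defined over $\RR$. The class $[\kappa]^2$ is algebraic; write it as $\alpha(Y_0)$. For $0\neq x\in\RR^3$, pair it with $\frac i2dw\wedge d\overline w$, where $w=x^tz$. This gives $x^tY_0x=\int_{A(\CC)}\kappa^2\wedge\frac i2dw\wedge d\overline w>0$.
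\end{proof}

\begin{lemma}\label{curveclass}
Let $Z'$ be realizable, with imaginary part $Y'$. Let $T\in\Mat_3(\ZZ)$ be such that the columns of $TZ'$ lie in $\Lambda$. Then $\alpha(TY'T^t)$ is algebraic.
\end{lemma}

\begin{proof}
Let $C$ realize $Z'$, and let $p_0\in C$ be fixed by $\sigma$. Define
\[
f\colon C\to\CC^3/\Lambda,\qquad f(p)=T\int_{p_0}^p(\omega_1,\omega_2,\omega_3)^t .
\]
This holomorphic map is well defined, because the periods $Te_j$ and $TZ'e_j$ lie in $\Lambda$. It commutes with $\sigma$ by \eqref{eq:conj} and \eqref{eq:coord}, so it is defined over $\RR$. By \eqref{eq:bilinear}, applied to the pull-backs of constant one-forms, the class of the real cycle $f_*[C]$ is
\[
\sum_jf_*a_j\wedge f_*b_j=\sum_jTe_j\wedge TZ'e_j=\sum_je_j\wedge TZ'T^te_j=\alpha(TY'T^t).
\]
The last equality holds because the real part of $TZ'T^t$ is symmetric.
\end{proof}

\subsection{Integral Hodge classes on real abelian threefolds}\label{sec:proof}

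\begin{proof}[Proof of Theorem~\ref{main}]
For $k=0$ and $k=3$, the target is generated by the class of $A$ and by that of the origin. The case $k=1$ is Lemma~\ref{divisors}. Let $\alpha(Y)\in\Hdg^4(A(\CC),\ZZ(2))^G$. After adding a large multiple of $\alpha(Y_0)$, we may assume that $Y$ is positive definite. Choose $M\in\Sym_3(\ZZ)$ such that the columns of $Z=\frac12M+iY$ lie in $\Lambda$ (Lemma~\ref{normalform}).

Let $N$ be a positive even integer. The set of $S\in\Mat_3(\RR)$ with $S^tYS\in\mathcal K$ is an open cone. It is not empty, as any two positive definite real forms are equivalent. It therefore contains arbitrarily large balls, and hence an integral matrix $S\equiv I\bmod N$. Put
\[
d=\det S,\qquad T=d\,(S^t)^{-1}.
\]
Then $d\equiv1\bmod N$, and $T$ is integral with $T\equiv I\bmod N$. By Theorem~\ref{periods}, the matrix
\[
Z'=\tfrac12M+i\,mS^tYS
\]
is realizable for a sufficiently large integer $m\equiv1\bmod N$. We have
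\[
TZ'=Z\cdot(mdS)+\tfrac12(TM-mdMS),
\]
and the last term is integral because $N$ is even. So the columns of $TZ'$ lie in $\Lambda$. By Lemma~\ref{curveclass}, the class
\[
\alpha\big(T\cdot mS^tYS\cdot T^t\big)=md^2\cdot\alpha(Y)
\]
is algebraic. Thus, for each even $N>0$, there is a positive integer $n\equiv1\bmod N$ such that $n\cdot\alpha(Y)$ is algebraic. Take $N=2$ to obtain $n_1$, and then $N=2n_1$ to obtain $n_2$. Since $n_1$ and $n_2$ are coprime, $\alpha(Y)$ is algebraic.
\end{proof}

\section{Torsion cohomology classes}\label{sec:torsion}

For Corollary~\ref{cor}, we use the following facts from \cite[\S1.6 and \S2.3]{BW20}, valid for smooth projective varieties over $\RR$.
\begin{itemize}
\item[(a)] The first map in \eqref{eq:cl} is surjective for $k\in\{0,1,\dim X\}$.
\item[(b)] The groups $\Hdg^{2k}_G(X(\CC),\ZZ(k))_0$ are stable under pull-backs and push-forwards, compatibly with cycle classes. For $k>0$, their elements restrict to zero at real points.
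\end{itemize}
Let $F^\bullet$ be the filtration on $\HH^4_G(A(\CC),\ZZ(2))$ given by the Hochschild--Serre spectral sequence. Then $F^p/F^{p+1}$ is a subquotient of $\HH^p(G,\HH^{4-p}(A(\CC),\ZZ(2)))$, we have $F^5=0$, and $F^1$ is the kernel of the map to $\HH^4(A(\CC),\ZZ(2))$.

We also note that if $X$ is a real abelian variety with $X(\RR)$ connected, then $\HH^1(X(\CC),\ZZ)$ is a free $\ZZ[G]$-module. Indeed, the $G$-lattice $\HH_1(X(\CC),\ZZ)$ is a direct sum of copies of $\ZZ$, $\ZZ(1)$ and $\ZZ[G]$ by \cite[Theorem 74.3]{CR62}. No $\ZZ(1)$ occurs, since $\HH^1(G,\HH_1(X(\CC),\ZZ))=\pi_0(X(\RR))=0$. No $\ZZ$ occurs either, since the two eigenspaces of $\sigma$ have the same rank.

\begin{proof}[Proof of Corollary~\ref{cor}]
By (a) and Theorem~\ref{main}, it suffices to show that the elements of
\[
P=F^1\cap\Hdg^4_G(A(\CC),\ZZ(2))_0
\]
are algebraic.

1. Here $\HH^q(A(\CC),\ZZ)\cong\bigwedge^q(\ZZ[G]^3)$. This module is free over $\ZZ[G]$ for $q=1,3$. For $q=2$, it is the sum of a free module and $\ZZ(1)^3$. As $\HH^2(G,\ZZ(1))=0$, it follows that $F^1=F^4$. The classes in $F^4$ are pulled back from a point, so they are determined by their restriction to the origin. By (b), we get $P=0$.

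2. Let $\pr\colon A\to B$ be the projection and $\iota\colon B\to A$ the zero section. The operator
\[
u=\pr^*\iota^*+\iota_*\pr_*
\]
acts on the Hochschild--Serre spectral sequence, and preserves $P$ by (b). On $\HH^q(A(\CC),\ZZ(2))$, the operator $\id-u$ is the K\"unneth projector onto $\HH^{q-1}(B(\CC),\ZZ)\otimes\HH^1(E(\CC),\ZZ)$. This $\ZZ[G]$-module is free, so $(\id-u)F^p\subset F^{p+1}$ for $p>0$. Hence $\id-u$ is nilpotent on $P$, and $u(P)=P$. Every element of $P$ thus has the form $\pr^*(\iota^*\delta)+\iota_*(\pr_*\delta)$ with $\delta\in P$. By (a) and (b), the classes $\iota^*\delta$ and $\pr_*\delta$ on the surface $B$ are algebraic, and the result follows.
\end{proof}

\end{document}
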